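\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\G}{\mathcal G}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cP}{\check{\mathbb P}}
\newcommand{\cE}{\check{\mathbb E}}
\newcommand{\cZ}{\check Z}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Inverting the Ray-Knight identity for every chain]{Inverting the Ray-Knight identity for every Markov chain and every intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sabot and Tarr\`es described a finite reversible Markov chain conditioned on the sum of its local times and half a squared Gaussian free field. We solve the same problem for any Markov chain on a countable set, reversible or not, with the squared field replaced by a permanental field of any index $\alpha\ge0$. The answer is again a self-interacting jump process. We also compute the conditional law of Brownian motion on any compact metric graph, for every $\alpha\ge0$, and show that it is the fine mesh limit of the discrete inversions.
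\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a finite or countable set. Let $(X_t)_{t<\zeta}$ be the minimal Markov jump process on $V$ that jumps from $x$ to $y\ne x$ at rate $W_{x,y}\ge0$ and is killed at rate $\kappa_x\ge0$. The rates need not be symmetric. We put $W_{x,x}=0$ and suppose that $q_x=\kappa_x+\sum_yW_{x,y}$ is finite.

Fix $x_0\in V$ and write $U=V\setminus\{x_0\}$. We discard the points from which $x_0$ cannot be reached, and count jumps to them as killing. For $u\ge0$ and $x,y\in U$, let
$$
\ell_i(t)=\int_0^t\ind_{\{X_s=i\}}ds,\qquad
\tau_u=\inf\{t:\ell_{x_0}(t)>u\},\qquad
G(x,y)=\E_x[\ell_y(\tau_0\wedge\zeta)].
$$
Thus $G$ is the Green function of the process killed at $x_0$, and it is finite.

Given $\alpha\ge0$, let $(L_x)_{x\in V}$ be the $\alpha$-permanental field with kernel $G$, independent of $X$. This means that $L_{x_0}=0$ and that, for every finitely supported $s\ge0$ on $U$,
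\begin{equation}\label{perm}
\E\big[e^{-\langle s,L\rangle}\big]=\det(I+G\diag s)^{-\alpha}.
\end{equation}
It is the occupation field of the loop soup of intensity $\alpha$ in $U$ \cite{LeJan,CLJ}. For $\alpha=0$ it vanishes. For $\alpha=1/2$ and $W$ symmetric, it has the law of $\varphi^2/2$, where $\varphi$ is the Gaussian free field. On the event $\{\tau_u<\zeta\}$ we define the total field
$$
\Lambda=L+\ell(\tau_u).
$$
We write $\P_z$ for the law of $(X,L)$ with $X_0=z$, and $\P_z^u=\P_z(\,\cdot\mid\tau_u<\zeta)$.

\begin{theorem}[Ray-Knight identity, \cite{EKMRS,EK,CLJ}]\label{rk}
Let $\alpha>0$. Let $L'$ be the $\alpha$-permanental field on $V$ whose kernel is the Green function of $X$ with an extra killing rate $1$ at $x_0$. For $u>0$, the law of $\Lambda$ under $\P^u_{x_0}$ is the law of $L'$ conditioned on $L'_{x_0}=u$.
\end{theorem}

For a symmetric recurrent chain and $\alpha=1/2$, this is the theorem of Eisenbaum, Kaspi, Marcus, Rosen and Shi that $\Lambda$ is distributed as $(\varphi+\sqrt{2u})^2/2$. To invert the identity is to find the law of the path $(X_t)_{t\le\tau_u}$, and hence of $L$, given $\Lambda$.

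Sabot and Tarr\`es \cite{ST} did this for $V$ finite, $W$ symmetric and $\alpha=1/2$, with a process whose rates involve Ising magnetizations. Still for symmetric rates and $\alpha=1/2$, Lupu, Sabot and Tarr\`es \cite{LST1} inverted a signed version, on finite or infinite graphs, and A\"id\'ekon \cite{Aid} treated metric graphs. Li and Zheng \cite{LZ} solved the problem for all $\alpha\ge0$ on trees, and proved a fine mesh limit there. For Brownian motion on the line, see \cite{WY,Ald} for $\alpha=0$, \cite{LST2} for $\alpha=1/2$ and \cite{AHS,Dre} for general $\alpha$. Each of these results needs either the Gaussian case or a space without cycles. The arXiv version of \cite{LZ} announces a paper in preparation on general graphs. We know of no available version of it, and Theorem \ref{finite} below may overlap with it.

Our aim is to invert Theorem \ref{rk} in its full generality, and also for $\alpha=0$. In Section \ref{s:law} we compute the law of $\Lambda$ for finite $V$, and in Section \ref{s:link} we compare our process with that of \cite{ST}. Sections \ref{s:finite} and \ref{s:count} prove the inversion for finite and for countable $V$.

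Section \ref{s:metric} treats Brownian motion on an arbitrary compact metric graph, for all $\alpha\ge0$. Theorem \ref{metric} there gives an explicit formula for the law of the path seen on any finite set, given the whole continuous field. The field inside an edge $e$ enters this formula only through $\int_e dy/\Lambda_y$.

We now define the inverse process for finite $V$. Let $t=(t_i)_{i\in U}$ be indeterminates, let $T=\diag t$, and let $W_U$ be the restriction of $W$ to $U\times U$. Define formal power series $g_x(t)$ by
$$
g_{x_0}=1,\qquad g_x=t_x\sum_{y\in V}W_{x,y}\,g_y\quad(x\in U),
$$
and expand
\begin{equation}\label{defF}
F_x(t;u)=\det(I-TW_U)^{-\alpha}\,g_x(t)\,\exp\Big(u\sum_yW_{x_0,y}\,g_y(t)\Big)=\sum_{k\in\N^U}F_{x,k}(u)\,t^k .
\end{equation}
Here $\N=\{0,1,\dots\}$. For $\beta\ge0$, put $\gamma_\beta(r)=r^{\beta-1}/\Gamma(\beta)$ if $r>0$, with $1/\Gamma(0)=0$, and put $\gamma_\beta(0)=\ind_{\{\beta=0\}}$. For a profile $\lambda\in[0,\infty)^V$, set
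\begin{equation}\label{defH}
H_x(\lambda)=\sum_{k\in\N^U}F_{x,k}(\lambda_{x_0})\prod_{i\in U}\gamma_{\alpha+k_i}(\lambda_i).
\end{equation}
We shall see that this series has nonnegative terms and converges. It does not involve $\kappa$. When $\alpha>0$, it is positive as soon as $\lambda>0$ on $U$.

Suppose that $H_z(\lambda)>0$. The process $\cZ$ starts at $z$ and consumes the profile, so that at time $t$ there remains
$$
\lambda_i(t)=\lambda_i-\int_0^t\ind_{\{\cZ_s=i\}}ds .
$$
It moves by the following rules.
\begin{itemize}
\item[(a)] When it is at $i$ and $\lambda_i(t)>0$, it jumps to $j$ at rate
\begin{equation}\label{rate}
W_{i,j}\,\frac{H_j(\lambda(t))}{H_i(\lambda(t))}.
\end{equation}
\item[(b)] When it is at $i\ne x_0$ and $\lambda_i(t)$ reaches $0$, it jumps at once, to $j$ with probability proportional to $W_{i,j}H_j(\lambda(t))$.
\item[(c)] It stops at the first time $S$ at which it is at $x_0$ and $\lambda_{x_0}(S)=0$.
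\end{itemize}
We denote its law by $\cP_{z,\lambda}$.

\begin{lemma}\label{end}
Whenever $H_z(\lambda)>0$, the process $\cZ$ is well defined, and almost surely stops at $x_0$ after finitely many jumps. If $\alpha>0$, rule {\rm(b)} is never used.
\end{lemma}

\begin{theorem}\label{finite}
Let $V$ be finite, $\alpha\ge0$, $z\in V$ and $u\ge0$. Under $\P_z^u$, the conditional law of $((X_t)_{t\le\tau_u},L)$ given $\Lambda$ is the law of $((\cZ_t)_{t\le S},\lambda(S))$ under $\cP_{z,\Lambda}$.
\end{theorem}

Now let $V$ be countable, and let $K\ni x_0$ be finite. The \emph{trace} of $X$ on $K$, that is, $X$ observed only while it is in $K$, is a Markov jump process with rates
$$
W^K_{x,y}=\sum_{v\in V}W_{x,v}\,\P_v(X\text{ first meets $K$ at }y),\qquad x\ne y\text{ in }K.
$$
Let $H^K_x$ be the function \eqref{defH} for these rates, applied to $\lambda|_K$.

\begin{theorem}\label{count}
Let $V$ be countable, $z\in V$ and $u\ge0$. Under $\P_z^u$, the conditional law of $(X_t)_{t\le\tau_u}$ given $\Lambda$ is as follows.
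\begin{itemize}
\item[(i)] If $\alpha=0$, it is $\cP_{z,\Lambda}$ for the rates $W$ restricted to the finite set $\supp\Lambda\cup\{x_0\}$.
\item[(ii)] If $\alpha>0$, let $K_n\ni x_0$ be any finite sets increasing to $V$. It is the law of the process started from $(z,\Lambda)$ and defined by {\rm(a)} and {\rm(c)}, with rates
$$
W_{i,j}\,\lim_{n\to\infty}\frac{H^{K_n}_j(\lambda(t))}{H^{K_n}_i(\lambda(t))}.
$$
For almost every $\Lambda$, the limits exist at almost every time along the path, and the process stops at $x_0$ after finitely many jumps.
\item[(iii)] If $W$ is symmetric, $u>0$ and $\alpha=1/2$ (resp.\ $\alpha=1$), the limit in {\rm(ii)} equals
$$
\sqrt{\frac{\lambda_j(t)}{\lambda_i(t)}}\ \frac{\langle\sigma_j\cdot\sigma_{x_0}\rangle^{\rm free}_{\lambda(t)}}{\langle\sigma_i\cdot\sigma_{x_0}\rangle^{\rm free}_{\lambda(t)}},
$$
where $\langle\cdot\rangle^{\rm free}_\lambda$ is the infinite-volume free state of the Ising (resp.\ XY) model with couplings $2W_{x,y}\sqrt{\lambda_x\lambda_y}$.
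\end{itemize}
\end{theorem}

\begin{remark}
The starting point is arbitrary. Taking $z\ne x_0$ and stopping the processes when they hit $x_0$ gives the corresponding extension of the inversion of the first Ray-Knight theorem in \cite[Section 5]{ST}.
\end{remark}

\begin{remark}
In (ii), the trace rates $W^{K_n}$ cannot in general be replaced by the restriction of $W$ to $K_n$. Section \ref{s:ex} gives a counterexample for every $\alpha>0$. Part (iii) shows that the replacement is allowed for symmetric $W$ and $\alpha\in\{1/2,1\}$. We do not know whether it is allowed for symmetric $W$ and other $\alpha>0$.
\end{remark}

\section{The law of the total field}\label{s:law}

In Sections \ref{s:law} to \ref{s:finite} the set $V$ is finite. Let $Q=\diag(q_i)_{i\in U}-W_U$, so that $G=Q^{-1}$. Let $m_x$ be Lebesgue measure on $[0,\infty)$, with a unit mass added at $0$ if $\alpha=0$ and $x\ne x_0$. For $x\in U$, $k\in\N$, $t>0$ and $a\ge0$,
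\begin{equation}\label{gam}
\int e^{-r/t}\gamma_{\alpha+k}(r)\,m_x(dr)=t^{\alpha+k},\qquad
\int_{[0,a)}\gamma_{\alpha+k}\,dm_x=\gamma_{\alpha+k+1}(a).
\end{equation}
Put $m^u(d\lambda)=\delta_u(d\lambda_{x_0})\prod_{x\in U}m_x(d\lambda_x)$. Let $\mu_{x,u}$ be the law of $\Lambda$ under $\P_x$, restricted to the event $\{\tau_u<\zeta\}$.

The next lemma inverts a Laplace transform term by term. This way of computing permanental densities is classical; see \cite{VJ,CLJ}, and \cite{HKST} for another formula when $\alpha=0$.

\begin{lemma}\label{dens}
For any rates $W$, the series \eqref{defH} has nonnegative terms and converges, and its sum is continuous on $(0,\infty)^V$. Moreover,
$$
\mu_{x,u}(d\lambda)=(\det Q)^\alpha\,e^{-\langle q,\lambda\rangle}H_x(\lambda)\,m^u(d\lambda),
\qquad\text{where }\langle q,\lambda\rangle=\sum_{i\in V}q_i\lambda_i .
$$
\end{lemma}

\begin{proof}
The series $g_x$ is the sum of $\prod_{l<j}t_{y_l}W_{y_l,y_{l+1}}$ over the paths $x=y_0,\dots,y_j=x_0$ that meet $x_0$ only at their end. Also
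$$
\det(I-TW_U)^{-\alpha}=\exp\Big(\alpha\sum_{j\ge1}\tfrac1j\operatorname{tr}(TW_U)^j\Big).
$$
Hence $F_{x,k}$ is a polynomial in $u$ with nonnegative coefficients.

Let $s\ge0$ be supported on $U$, and take $t_i=1/(q_i+s_i)$. Since $x_0$ can be reached from every point, $TW_U$ has spectral radius less than $1$, so all the series in $t$ converge. Summing over paths gives $g_x(t)=\E_x[e^{-\langle s,\ell(\tau_0)\rangle};\tau_0<\zeta]$. On the scale of the local time at $x_0$, the jumps from $x_0$ to $y$ form a Poisson process of rate $W_{x_0,y}$. Therefore
$$
\E_x\big[e^{-\langle s,\ell(\tau_u)\rangle};\tau_u<\zeta\big]=g_x(t)\exp\Big(-uq_{x_0}+u\sum_yW_{x_0,y}g_y(t)\Big).
$$
By \eqref{perm}, $\E[e^{-\langle s,L\rangle}]=(\det Q)^\alpha\det(I-TW_U)^{-\alpha}\prod_it_i^\alpha$. Multiplying,
\begin{equation}\label{lap}
\int e^{-\langle s,\lambda\rangle}\mu_{x,u}(d\lambda)=(\det Q)^\alpha e^{-uq_{x_0}}F_x(t;u)\prod_{i\in U}t_i^\alpha .
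\end{equation}
By \eqref{gam}, the measure in the statement has the same Laplace transform.

Finally, taking $s=0$ gives $F_{x,k}(u)\le C(u)\prod_iq_i^{k_i}$, with $C$ locally bounded. The Gamma functions in \eqref{defH} then give convergence, locally uniformly on $(0,\infty)^V$.
\end{proof}

\section{Link with the magnetized reversed VRJP}\label{s:link}

For a positive profile, put $\Phi_x=\sqrt{2\lambda_x}$ and $\mathfrak m_x=\Phi_{x_0}H_x/(\Phi_xH_{x_0})$. After the time change $ds=dt/\Phi_{\cZ_t}(t)$, the value of $\Phi$ at the current position decreases at unit speed, and the rate \eqref{rate} becomes
$$
W_{i,j}\,\Phi_j\,\frac{\mathfrak m_j}{\mathfrak m_i}.
$$
This is the form of the magnetized reversed vertex-reinforced jump process (VRJP) of \cite{ST}. The case $N=1$ of the next lemma shows that the two processes coincide in the setting of that paper.

\begin{lemma}\label{spin}
Suppose that $W$ is symmetric and that $N=2\alpha$ is a positive integer. For $\lambda\in(0,\infty)^V$, let $\langle\cdot\rangle_\lambda$ be the expectation for unit vectors $\sigma_i\in\R^N$ with Gibbs weight $\exp\big(\sum_{\{i,j\}}W_{i,j}\Phi_i\Phi_j\,\sigma_i\cdot\sigma_j\big)$. Then $\mathfrak m_x=\langle\sigma_x\cdot\sigma_{x_0}\rangle_\lambda$.
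\end{lemma}

\begin{proof}
Fix a unit vector $\sigma_{x_0}$, and put $\varphi_{x_0}=\sqrt{2u}\,\sigma_{x_0}$. For $t$ as in \eqref{lap}, consider the Gaussian integral
$$
\int_{(\R^N)^U}(\varphi_x\cdot\sigma_{x_0})\exp\Big(-\sum_{i\in U}\frac{|\varphi_i|^2}{2t_i}+\sum_{\{i,j\}}W_{i,j}\,\varphi_i\cdot\varphi_j\Big)d\varphi .
$$
The precision matrix is $T^{-1}-W_U$, and the mean of $\varphi_i$ is $g_i(t)\varphi_{x_0}$. So the integral equals $(2\pi)^{\alpha|U|}\sqrt{2u}\,F_x(t;u)\prod_it_i^\alpha$. By \eqref{gam}, this is the Laplace transform of $(2\pi)^{\alpha|U|}\Phi_{x_0}H_x$ at the point $(1/t_i)$.

In the polar coordinates $\varphi_i=\sqrt{2\lambda_i}\,\sigma_i$, the integral is also, up to a constant independent of $x$, the Laplace transform of
$$
\Phi_x\prod_{i\in U}\lambda_i^{\alpha-1}\int(\sigma_x\cdot\sigma_{x_0})\,e^{\sum W_{i,j}\Phi_i\Phi_j\sigma_i\cdot\sigma_j}\prod_{i\in U}d\sigma_i .
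$$
Both functions are continuous, so they are proportional. Divide by the case $x=x_0$.
\end{proof}

\section{Proof of Lemma \ref{end} and Theorem \ref{finite}}\label{s:finite}

We write $\lambda^{x,r}$ for the profile $\lambda$ with its value at $x$ replaced by $r$. Both proofs rest on a renewal equation for $H$, which takes the place of the spin-flip argument of \cite{ST}.

Cutting a path at its visits to $x_0$ shows that $F_x=\sum_{j\ge0}F^{(j)}_x$, where
$$
F_x^{(j)}(t;u)=\det(I-TW_U)^{-\alpha}\sum_{x=y_0,\dots,y_j=x_0}\frac{u^p}{p!}\prod_{l<j}t_{y_l}W_{y_l,y_{l+1}}.
$$
Here $t_{x_0}=1$, and $p$ is the number of $l<j$ with $y_l=x_0$. Removing the first step gives
$$
F^{(j+1)}_x=t_x\sum_yW_{x,y}F_y^{(j)}\quad(x\in U),\qquad
F^{(j+1)}_{x_0}(t;u)=\sum_yW_{x_0,y}\int_0^uF_y^{(j)}(t;r)\,dr .
$$
Define $H_x^{(j)}$ from $F_x^{(j)}$ as in \eqref{defH}. By the second identity in \eqref{gam},
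\begin{equation}\label{recj}
\begin{aligned}
H^{(0)}_x(\lambda)&=\ind_{\{x=x_0\}}H_{x_0}(\lambda^{x_0,0}),\\
H^{(j+1)}_x(\lambda)&=\sum_yW_{x,y}\int_{[0,\lambda_x)}H^{(j)}_y(\lambda^{x,r})\,m_x(dr).
\end{aligned}
\end{equation}
All terms are nonnegative and $H_x=\sum_jH_x^{(j)}$. Hence, for every $x$ and $\lambda$,
\begin{equation}\label{renew}
H_x(\lambda)=H_x^{(0)}(\lambda)+\sum_yW_{x,y}\int_{[0,\lambda_x)}H_y(\lambda^{x,r})\,m_x(dr).
\end{equation}

\begin{proof}[Proof of Lemma \ref{end}]
Suppose the process is at $x$ with profile $\lambda$, and $H_x(\lambda)>0$. By \eqref{renew}, the function $f(r)=H_x(\lambda^{x,r})$ is nondecreasing and absolutely continuous on $(0,\lambda_x]$, with $f'(r)=\sum_yW_{x,y}H_y(\lambda^{x,r})$. The total jump rate is thus $f'/f$. So the process is still at $x$ when the profile there has dropped to $r>0$ with probability $f(r)/f(\lambda_x)$.

The limit $f(0+)$ equals $H^{(0)}_{x_0}(\lambda)$ if $x=x_0$. If $x\in U$, it equals $0$ when $\alpha>0$, and $\sum_yW_{x,y}H_y(\lambda^{x,0})$ when $\alpha=0$. In particular, rule (b) is needed only when $\alpha=0$, and only when it makes sense.

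Rules (a)--(c) therefore say the following. The process stops without a further jump with probability $H_x^{(0)}(\lambda)/H_x(\lambda)$, and its next state is $(y,\lambda^{x,r})$ with probability
\begin{equation}\label{kernel}
W_{x,y}\,\frac{H_y(\lambda^{x,r})}{H_x(\lambda)}\,\ind_{\{r<\lambda_x\}}\,m_x(dr).
\end{equation}
The function $H$ is almost surely positive at the new state, so the construction continues.

By \eqref{recj} and induction, the process stops at $x_0$ after exactly $j$ jumps with probability $H_z^{(j)}(\lambda)/H_z(\lambda)$. These numbers add up to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $\psi\ge0$ be a measurable function of a path and a profile, which vanishes unless the path has exactly $j$ jumps. We prove by induction on $j$ that, for all $x$ and $u$,
\begin{equation}\label{joint}
\E_x\big[\psi((X_t)_{t\le\tau_u},\Lambda);\tau_u<\zeta\big]
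=(\det Q)^\alpha\int e^{-\langle q,\lambda\rangle}H_x(\lambda)\,\cE_{x,\lambda}[\psi(\cZ,\lambda)]\,m^u(d\lambda).
\end{equation}
The integrand is $0$ where $H_x(\lambda)=0$.

For $j=0$, both sides vanish unless $x=x_0$. In that case $X$ stays at $x_0$ until time $u$ with probability $e^{-uq_{x_0}}$, and $L$ has law $\mu_{x_0,0}$. So \eqref{joint} follows from Lemma \ref{dens}.

For $j\ge1$, the process $X$ waits a time $h$ at $x$ and then jumps to $y$ with probability $W_{x,y}e^{-q_xh}dh$. Apply the Markov property, and then the induction hypothesis at $y$. The latter is used at level $u$ if $x\in U$, and at level $u-h>0$ if $x=x_0$. Call $\lambda'$ the profile in the induction hypothesis and put $r=\lambda'_x$. The total profile is $\lambda=\lambda'+h\ind_x$, so that
$$
\lambda'=\lambda^{x,r},\qquad e^{-q_xh}e^{-\langle q,\lambda'\rangle}=e^{-\langle q,\lambda\rangle}.
$$
If $x\in U$, the measure $dh\,m_x(dr)$ becomes $\ind_{\{r<\lambda_x\}}m_x(d\lambda_x)\,m_x(dr)$. If $x=x_0$, the measure $dh$ on $(0,u)$ becomes $\ind_{\{r<u\}}dr$. In both cases we obtain the weight
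$$
(\det Q)^\alpha e^{-\langle q,\lambda\rangle}\,m^u(d\lambda)\;W_{x,y}H_y(\lambda^{x,r})\,\ind_{\{r<\lambda_x\}}\,m_x(dr),
$$
and the rest of the path has law $\cP_{y,\lambda^{x,r}}$. By \eqref{kernel}, this is \eqref{joint}.

Summing over $j$ and using Lemma \ref{dens} gives the conditional law of the path. Finally, $L=\Lambda-\ell(\tau_u)$ corresponds to $\lambda(S)$.
\end{proof}

\section{Inversion on countable state spaces}\label{s:count}

We keep the notation $\mu_{x,u}$ and $\lambda^{x,r}$. We use the loop soup construction of $L$ for $\alpha>0$ \cite{LeJan,CLJ}. Take a Poisson process of closed paths $y_0,\dots,y_j=y_0$ in $U$, $j\ge2$, with intensity $\frac\alpha j\prod_{l<j}W_{y_l,y_{l+1}}/q_{y_l}$. Give each of the $j$ visits an independent exponential holding time of rate $q_{y_l}$. Then $L_i$ is the total time spent at $i$, plus an independent Gamma variable of shape $\alpha$ and rate $q_i$. These Gamma variables are independent for different $i$. Keeping only the paths inside a finite set $K$ gives the field of the process killed outside $K$.

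\subsection{Proof of Theorem \ref{count}}

(i) On $\{\tau_u<\zeta\}$ the path makes finitely many jumps. On the event $\supp\Lambda\cup\{x_0\}=K$, it is a path of the process killed outside $K$. Apply Theorem \ref{finite} to that process, for each of the countably many possible sets $K$.

\smallskip
(ii) We first find the law of one step, given the field.

The Gamma densities are positive on $(0,\infty)$. So, for any finitely supported $a\ge0$, the law of $L+a$ on $U$ is absolutely continuous with respect to that of $L$. Integrating over $a=\ell(\tau_u)$, the same holds for the restriction of each $\mu_{y,u}$ to the coordinates in $U$.

Fix $x\in V$, and let $\pi$ be the law of $(L_i)_{i\in U\setminus\{x\}}$. If $x\in U$, the Gamma variable at $x$ shows that each $\mu_{y,u}$ has a density with respect to $\pi\otimes d\lambda_x$. If $x=x_0$, each $\mu_{y,u}$ has a density with respect to $\pi$, which we choose jointly measurable in $u=\lambda_{x_0}$. In both cases write the density as $e^{-q_x\lambda_x}f_y(\lambda)$.

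Apply the Markov property at the first jump from $x$, with the change of variables of Section \ref{s:finite}. It shows that we may take
\begin{equation}\label{renewf}
f_x(\lambda)=\ind_{\{x=x_0\}}+\int_0^{\lambda_x}\sum_yW_{x,y}f_y(\lambda^{x,r})\,dr .
\end{equation}
It also shows that under $\P^u_x$, given $\Lambda=\lambda$, the next position and remaining profile are $(y,\lambda^{x,r})$ with probability
\begin{equation}\label{kernelf}
W_{x,y}\,\frac{f_y(\lambda^{x,r})}{f_x(\lambda)}\,\ind_{\{r<\lambda_x\}}\,dr .
\end{equation}
By \eqref{renewf}, $r\mapsto f_x(\lambda^{x,r})$ is nondecreasing and absolutely continuous. On the initial interval where it vanishes, if there is one, \eqref{kernelf} has no mass. The computation in the proof of Lemma \ref{end} then shows that \eqref{kernelf} is the law of the first jump for the rates $W_{x,y}f_y/f_x$.

Next we identify these rates. The ratio $f_y/f_x$ is the density, with respect to $\mu_{x,u}$, of the absolutely continuous part of $\mu_{y,u}$. The trace of $X$ on $K_n$ has the same local times on $K_n$ as $X$, and its Green function killed at $x_0$ is the restriction of $G$. So $\Lambda|_{K_n}$ is the total field of the trace. By Lemma \ref{dens}, on the coordinates in $K_n$ the density of $\mu_{y,u}$ with respect to $\mu_{x,u}$ is $H_y^{K_n}/H_x^{K_n}$. The martingale convergence theorem for Radon-Nikodym derivatives gives, for every $u$,
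$$
H_y^{K_n}/H_x^{K_n}\longrightarrow f_y/f_x\qquad\mu_{x,u}\text{-almost everywhere}.
$$
By Fubini's theorem, for $\mu_{x,u}$-almost every $\lambda$, the convergence holds at $\lambda^{x,r}$ for all $y$ and almost every $r<\lambda_x$ with $f_x(\lambda^{x,r})>0$. So the first step has the law stated in (ii).

Finally we iterate. Given the first $j$ steps of $X$, the remaining path and the remaining field are distributed as under $\P_y^{u'}$. Here $y$ is the current position and $u'$ is the local time left at $x_0$. Once these steps are known, knowing $\Lambda$ is the same as knowing the remaining field. Hence every step has the stated conditional law. The path of $X$ ends at $x_0$ after finitely many jumps, so for almost every $\Lambda$ the process in (ii) does too.

\smallskip
(iii) By the identification of the rates above, it is enough to show that, for $u>0$,
\begin{equation}\label{free}
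\mu_{x,u}(d\lambda)=\sqrt{\lambda_x/u}\;\langle\sigma_x\cdot\sigma_{x_0}\rangle_\lambda^{\rm free}\,\mu_{x_0,u}(d\lambda).
\end{equation}
Take connected finite sets $V_n\uparrow V$ containing $x$ and $x_0$. Define $\Lambda^n$ like $\Lambda$, keeping only the closed paths inside $V_n$. Let $A_n$ be the event that $\tau_u<\zeta$ and $X$ stays in $V_n$ until $\tau_u$. Then $\Lambda^n\uparrow\Lambda$ and $A_n\uparrow\{\tau_u<\zeta\}$.

Let $\psi$ be a continuous, compactly supported function of finitely many coordinates, including $\lambda_x$. Lemmas \ref{dens} and \ref{spin} for the process killed outside $V_n$ give, for large $n$,
$$
\E_x[\psi(\Lambda^n);A_n]=\E_{x_0}\Big[\psi(\Lambda^n)\sqrt{\Lambda^n_x/u}\;\langle\sigma_x\cdot\sigma_{x_0}\rangle_{V_n,\Lambda^n};A_n\Big].
$$
For the Ising and XY models, two-point functions are nondecreasing in the couplings \cite{Gin}. So the last bracket is at most $\langle\sigma_x\cdot\sigma_{x_0}\rangle^{\rm free}_\Lambda$. For each fixed $j$, its lower limit is at least $\langle\sigma_x\cdot\sigma_{x_0}\rangle_{V_j,\Lambda}$. It therefore converges to $\langle\sigma_x\cdot\sigma_{x_0}\rangle^{\rm free}_\Lambda$, and \eqref{free} follows by dominated convergence.\qed

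\subsection{The trace rates are needed}\label{s:ex}

Let $\alpha>0$, $u>0$ and $z=x_0$. Take $V=\{x_0\}\cup\{a_j,b_j,c_j:j\ge1\}$, with no killing and with nonzero rates
$$
W_{x_0,a_j}=2^{-j},\quad W_{a_j,b_j}=W_{c_j,a_j}=1,\quad W_{b_j,x_0}=4^{-j},\quad W_{b_j,c_j}=1-4^{-j}.
$$
The chain is recurrent, and $G(a_j,a_j)=G(b_j,b_j)=4^j$. So $4^{-j}L_{a_j}$ and $4^{-j}L_{b_j}$ are Gamma variables of shape $\alpha$ and rate $1$.

Let $K_n$ consist of $x_0,a_n,b_n$ and all points of index less than $n$. Build $H$ and $\cZ$ from the restriction of $W$ to $K_n$. The determinant in \eqref{defF} then involves neither $t_{a_n}$ nor $t_{b_n}$. Keeping only the terms $1+u8^{-n}t_{a_n}t_{b_n}$ of the exponential gives
$$
\cP_{x_0,\Lambda}(\text{no jump})=\frac{H_{x_0}(\Lambda^{x_0,0})}{H_{x_0}(\Lambda)}
\le\Big(1+\frac{u\,2^n}{\alpha^2}\,(4^{-n}L_{a_n})(4^{-n}L_{b_n})\Big)^{-1}.
$$
This tends to $0$ in probability. But $X$ makes no jump before $\tau_u$ with probability $e^{-u}$. Hence these processes do not converge to the conditional law.

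\begin{remark}
Traces also apply to random interlacements at level $u$ on a transient weighted graph. List, by increasing label, the traces of the trajectories on a finite set $K$. This gives a chain on $K\cup\{x_0\}$ run until $\tau_u$, where $x_0$ stands for infinity and the label is the local time at $x_0$. The rates to and from $x_0$ are given by the equilibrium measure of $K$. Theorem \ref{finite} gives the law of this path given $\Lambda|_K$. By martingale convergence, as $K\uparrow V$, the traces of these laws on any fixed finite set almost surely converge weakly to the conditional law given $\Lambda$. For $\alpha=1/2$ this inverts Sznitman's isomorphism \cite{Szn}, though only in the form of a limit.
\end{remark}

\section{Inversion on metric graphs}\label{s:metric}

\subsection{The conditional law}

Let $\G$ be a compact connected metric graph, let $x_0,z\in\G$, and let $X$ be Brownian motion on $\G$ started at $z$. A \emph{vertex set} is a finite set $K$ that contains $x_0$, $z$ and all points of degree other than $2$, and cuts $\G$ into a graph $(K,E)$ without loops or multiple edges.

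The trace of $X$ on $K$ is its time change by the total local time on $K$. We normalize local times so that the trace jumps across an edge $e$ at rate $W_e=1/|e|$, where $|e|$ is the length of $e$. The field $L$ is defined by \eqref{perm}, and it has a continuous version; see \cite[Section 2]{Lupu} for these facts.

Fix $u>0$, and let $\Lambda=L+\ell(\tau_u)$. Let $\omega_K$ be the trace on $K$ of $(X_t)_{t\le\tau_u}$. The traces on increasing vertex sets with dense union determine the path. So it suffices to find the law of $\omega_K$ given the whole field $(\Lambda_y)_{y\in\G}$, for every $K$.

Fix $K$ and put $U=K\setminus\{x_0\}$. For $n\in\N^E$ write $W^n=\prod_eW_e^{n_e}$. Treating the $W_e$ as indeterminates, let $D(n)\ge0$ be the coefficient of $W^n$ in $\det(I-W_U)^{-\alpha}$, and set $D=0$ outside $\N^E$. For a discrete path $\eta$ from $z$ to $x_0$ in $(K,E)$, let $n(\eta)$ count its crossings of each edge. Such a path may visit $x_0$ several times. Set
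$$
M(n)=\sum_\eta D(n-n(\eta)),\qquad
d_i(n)=\alpha\ind_{\{i\ne x_0\}}+\frac12\Big(\ind_{\{i=z\}}+\ind_{\{i=x_0\}}+\sum_{e\ni i}n_e\Big).
$$

When $M(n)>0$, define a law $\P^n_\lambda$ on paths as follows. Choose the sequence of visited points to be $\eta$ with probability $D(n-n(\eta))/M(n)$. If $\eta$ visits $i$ exactly $p\ge1$ times, the holding times at $i$ are $\lambda_i$ times the first $p$ coordinates of a Dirichlet vector with the $p+1$ parameters $(1,\dots,1,d_i(n)-p)$. A zero parameter gives a zero coordinate, and the vectors at different vertices are independent.

For $\beta>0$ and $0<\rho<\infty$, let
\begin{equation}\label{theta}
\theta_\beta(\rho)=\sum_{k\ge0}h_k(\beta)\,e^{-(\beta-1+2k)^2\rho/2},\qquad
h_k(\beta)=(-1)^k\,\frac{(\beta-1+2k)\,\Gamma(\beta-1+k)}{k!},
\end{equation}
where $h_0(\beta)=\Gamma(\beta)$. Define $\theta_0$ by letting $\beta\downarrow0$; the first two terms then combine into $(2\rho-1)e^{-\rho/2}$.

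For a continuous $\lambda\ge0$ on $\G$, put
$$
\rho_e=\int_e\frac{dy}{2\lambda_y}\quad\text{if $\lambda>0$ on the closed edge $e$},\qquad\rho_e=\infty\quad\text{otherwise}.
$$
With the convention $\theta_{\alpha+j}(\infty)=\ind_{\{j=0\}}$, set
\begin{equation}\label{weights}
w(n)=M(n)\,\frac{\prod_{e\in E}\theta_{\alpha+n_e}(\rho_e)}{\prod_{i\in K:\lambda_i>0}\Gamma(d_i(n))},\qquad
\P^*_\lambda=\frac{\sum_nw(n)\,\P^n_\lambda}{\sum_nw(n)} .
\end{equation}

\begin{theorem}\label{metric}
Let $\alpha\ge0$, and let $K$ be a vertex set.
\begin{itemize}
\item[(i)] Almost surely $\P^*_\Lambda$ is a well-defined probability, and it is the conditional law of $\omega_K$ given $(\Lambda_y)_{y\in\G}$.
\item[(ii)] Let $\lambda$ be any positive continuous function on $\G$, and let $K_j\supset K$ be vertex sets whose mesh tends to $0$. Then $\P_\lambda^*$ is a well-defined probability. The trace on $K$ of the process $\cZ$ on $K_j$, started from $(z,\lambda|_{K_j})$, converges to $\P^*_\lambda$ in total variation.
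\end{itemize}
\end{theorem}

\begin{remark}
Measure the holding times at each $i$ as fractions of $\Lambda_i$. The conditional law then depends on $\Lambda$ only through its zeros in $K$ and the lengths $\rho_e$ of the edges in the metric $dy/(2\Lambda_y)$. This extends to graphs with cycles the covariance under stretching known on the line \cite{WY,AHS,Dre}. Unlike \cite{LST2,AHS,Dre}, we describe the process by its traces, and do not construct it from a stochastic flow.
\end{remark}

The idea of conditioning first on crossing numbers comes from \cite{Wer}, and is used in \cite{Aid,LZ}. On a single edge with $z=x_0$, the weights \eqref{weights} reduce to Tavar\'e's formula for lines of descent in the coalescent \cite{Tav}; compare \cite{Ald}. The passage from $I_\nu$ to $e^{-\nu^2\rho/2}$ in Lemma \ref{edge} below is a discrete form of Yor's formula for Bessel bridges \cite{Yor}.

\subsection{Crossing numbers}

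Put $H^n(\lambda)=M(n)\prod_{i\in K}\gamma_{d_i(n)}(\lambda_i)$.

\begin{lemma}\label{mix}
For any positive rates $(W_e)_{e\in E}$, and any profile on $K$ with $\lambda_{x_0}>0$,
$$
H_z(\lambda)\,\cP_{z,\lambda}=\sum_nW^nH^n(\lambda)\,\P^n_\lambda .
$$
In particular, $\sum_nH^n(\lambda)\prod_eC^{n_e}<\infty$ for every $C>0$.
\end{lemma}

\begin{proof}
Multiply the kernels \eqref{kernel} along a discrete path $\eta$. The factors $H$ telescope. So the left side gives to $\eta$ and to the successive remaining values $r$ the weight $W^{n(\eta)}H_{x_0}(\lambda')\prod m(dr)$, where $\lambda'$ is the final profile. Since $\lambda'_{x_0}=0$,
$$
H_{x_0}(\lambda')=\sum_{n'}D(n')\,W^{n'}\prod_{i\in U}\gamma_{\alpha+\frac12\sum_{e\ni i}n'_e}(\lambda'_i).
$$

Put $n=n'+n(\eta)$. If $\eta$ visits $i\in U$ exactly $p$ times, the index of $\gamma$ at $i$ is $d_i(n)-p$. The holding times $s_1,\dots,s_p$ at $i$ therefore have weight
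$$
\gamma_{d_i(n)-p}(\lambda_i-s_1-\dots-s_p)\,ds_1\cdots ds_p .
$$
When $d_i(n)=p\ge1$, the atom of $m_i$ replaces this by $ds_1\cdots ds_{p-1}$ on $\{s_1+\dots+s_p=\lambda_i\}$. That is also the weight at $x_0$. In each case the weight is $\gamma_{d_i(n)}(\lambda_i)$ times the rescaled Dirichlet law in the definition of $\P^n_\lambda$.

The last claim follows from Lemma \ref{dens} with all $W_e=C$.
\end{proof}

Consider one edge $[0,|e|]$, with $W=1/|e|$. Take a subdivision $0=y_0<\dots<y_p=|e|$, and put $w_j=1/(y_j-y_{j-1})$. Given killing rates $s_1,\dots,s_{p-1}\ge0$ at the interior points, let $\Delta_s$ be the symmetric tridiagonal matrix with diagonal entries $w_j+w_{j+1}+s_j$ and entries $-w_{j+1}$ at $(j,j+1)$. Put
$$
c=\frac{\det\Delta_0}{\det\Delta_s},\qquad
A=w_1^2(\Delta_0^{-1}-\Delta_s^{-1})_{1,1},\qquad
B=w_p^2(\Delta_0^{-1}-\Delta_s^{-1})_{p-1,p-1},
$$
with $c=1$ and $A=B=0$ if $p=1$.

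The generator of a trace is a Schur complement. So when the interior points are removed, the rate across the edge is $w_1\cdots w_p/\det\Delta_s=cW$. The total rates $q$ at the two ends exceed their values for $s=0$ by $A$ and $B$.

We use a result of Pitman and Yor \cite[Section 5]{PY}. For $\beta,a,b\ge0$, there is a law $\B^\beta_{a,b}$ on continuous functions $v\ge0$ on the edge, with end values $a$ and $b$, such that for all subdivisions and all $s$,
\begin{equation}\label{PY}
\B^\beta_{a,b}\big[e^{-\sum_js_jv(y_j)}\big]=c^\beta e^{-aA-bB}.
\end{equation}
Under this law $2v$ is the sum of two independent squared Bessel bridges: one of dimension $2\beta$ from $2a$ to $0$, and the time reversal of one of dimension $0$ from $2b$ to $0$.

If $\beta\ge1$ and $a,b>0$, then $v$ almost surely has no zero. Indeed, $\B^\beta_{a,b}$ is the convolution of $\B^{\beta-1}_{a,b}$ and $\B^1_{0,0}$, and the latter is the law of half the squared modulus of a planar Brownian bridge.

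\begin{lemma}\label{latent}
The pair $(\omega_K,\Lambda)$ can be sampled as follows. Sample $\lambda=\Lambda|_K$. Choose $n$ with probability $W^nH^n(\lambda)/H_z(\lambda)$. Then, independently, sample $\omega_K$ from $\P^n_\lambda$ and the field on each edge $e=\{x,y\}$ from $\B^{\alpha+n_e}_{\lambda_x,\lambda_y}$.
\end{lemma}

\begin{proof}
Let $s\ge0$ be finitely supported on $\G\setminus\{x_0\}$. It defines numbers $c_e,A_e,B_e$ on each edge. Kill $X$ at rate $s$ per unit of local time, and take the trace on $K$. This gives a chain with rates $c_eW_e$, whose total rates $q^s$ satisfy
$$
\langle q^s,\lambda\rangle=\langle q,\lambda\rangle+\sum_{i\in K}s_i\lambda_i+\sum_{e=\{x,y\}}(A_e\lambda_x+B_e\lambda_y).
$$
Let $Q^s$ be its matrix $Q$. Apply \eqref{joint} and Lemma \ref{mix} to this chain. For $\psi\ge0$ we get
$$
\E\big[\psi(\omega_K)e^{-\langle s,\ell(\tau_u)\rangle}\big]
=(\det Q^s)^\alpha\int e^{-\langle q^s,\lambda\rangle}\sum_n\prod_e(c_eW_e)^{n_e}H^n(\lambda)\,\E^n_\lambda[\psi]\,m^u(d\lambda).
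$$
By \eqref{perm} and the Schur determinant formula,
$$
\E\big[e^{-\langle s,L\rangle}\big]=\Big(\frac{\det Q}{\det Q^s}\Big)^\alpha\prod_ec_e^\alpha .
$$
Multiplying, $\E[\psi(\omega_K)e^{-\langle s,\Lambda\rangle}]$ equals
$$
(\det Q)^\alpha\int e^{-\langle q,\lambda\rangle-\sum_{i\in K}s_i\lambda_i}\sum_nW^nH^n(\lambda)\,\E^n_\lambda[\psi]\prod_{e=\{x,y\}}c_e^{\alpha+n_e}e^{-A_e\lambda_x-B_e\lambda_y}\,m^u(d\lambda).
$$
By Lemma \ref{dens} and \eqref{PY}, the sampling in the statement gives the same value.
\end{proof}

\subsection{The field on one edge}

We need four facts on modified Bessel functions. Let $\xi>0$. The first three are Weber's integral, Neumann's expansion and the large argument expansion \cite[Chapter 10]{NIST}:
\begin{gather}
\int_0^\infty e^{-qv}I_\nu(2\sqrt{av})\,I_\nu(2\sqrt{bv})\,dv=\frac{e^{(a+b)/q}}{q}\,I_\nu\Big(\frac{2\sqrt{ab}}q\Big)\quad(\nu>-1;\ a,b,q>0),\label{weber}\\
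(\xi/2)^{\beta-1}=\sum_{k\ge0}h_k(\beta)\,I_{\beta-1+2k}(\xi)\quad(\beta>0),\label{neumann}\\
I_\nu(\xi)/I_0(\xi)=1-\nu^2/(2\xi)+O(\xi^{-2})\quad(\xi\to\infty).\label{asym}
\end{gather}
The series \eqref{neumann} converges absolutely, and \eqref{asym} is locally uniform in $\nu\in\mathbb C$. The fourth fact is that, for $\nu\ge0$, $I_\nu(\xi)$ decreases in $\nu$ and satisfies \cite{Amos}
\begin{equation}\label{amos}
\frac{I_{\nu+1}(\xi)}{I_\nu(\xi)}\le\frac{\xi}{\nu+\sqrt{\nu^2+\xi^2}}\le\frac1{1+\nu/\xi}.
\end{equation}

Take a subdivision as above, and positive values $v_0=a,v_1,\dots,v_p=b$ at its points. Set
\begin{gather*}
\xi_j=2w_j\sqrt{v_{j-1}v_j},\qquad \rho'=\sum_{j=1}^p\frac1{\xi_j},\qquad P(\nu)=\prod_{j=1}^p\frac{I_\nu(\xi_j)}{I_0(\xi_j)},\\
\Theta_\beta=\sum_{k\ge0}h_k(\beta)P(\beta-1+2k).
\end{gather*}
The first two terms of $\Theta_\beta$ add up to $\Gamma(\beta)[P(\beta-1)-(\beta+1)P(\beta+1)]$. Since $I_{-1}=I_1$, this is holomorphic for $|\beta|<1$, which defines $\Theta_0$.

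\begin{lemma}\label{edge}
Let $\beta\ge0$.
\begin{itemize}
\item[(i)] $\Theta_\beta$ is continuous in $(\beta,v_0,\dots,v_p)$. For $\beta\ge1$ we have $|\Theta_\beta|\le e^{C^2}C^\beta$, where $C=2\max(1,1/\rho')$.
\item[(ii)] On $(0,\infty)^{p-1}$, the law of $(v(y_1),\dots,v(y_{p-1}))$ under $\B^\beta_{a,b}$ has density $(W\sqrt{ab})^{-\beta}\,\Theta_\beta\,\Psi$, where $\Psi>0$ does not depend on $\beta$. In particular $\Theta_\beta\ge0$.
\item[(iii)] If $v_j=v(y_j)$ for a positive continuous function $v$, and the mesh tends to $0$, then $\rho'\to\rho=\int dy/(2v)$ and $\Theta_\beta\to\theta_\beta(\rho)$.
\item[(iv)] For $0<\rho<\infty$ we have $\theta_\beta(\rho)\ge0$, with strict inequality for all large $\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\nu\ge0$ we have $P(\nu)\le1$, and $P(\nu+1)\le P(\nu)/(1+\nu\rho')$ by \eqref{amos}. With $l=\lfloor\nu\rfloor$, and since $\Gamma(\nu+1)\le 2^l\,l!$,
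$$
P(\nu)\le\prod_{i=0}^{l-1}\frac1{1+i\rho'}\le\frac{(C/2)^l}{l!}\le\frac{C^\nu}{\Gamma(\nu+1)} .
$$
If $\beta\ge1$ or $k\ge2$, then $|h_k(\beta)|\le\Gamma(\beta+2k)/k!$. In these cases
\begin{equation}\label{dom}
|h_k(\beta)|\,P(\beta-1+2k)\le C^{\beta+2k}/k! .
\end{equation}
Both claims follow.

(ii) Integrate out $v_1,\dots,v_{p-1}$ one at a time with \eqref{weber}. Each integration is one step of the Schur complement. So, for $\nu>-1$,
$$
\int e^{-\sum_js_jv_j}\prod_{j=1}^pw_je^{-w_j(v_{j-1}+v_j)}I_\nu(\xi_j)\,dv
=cW\,I_\nu(2cW\sqrt{ab})\,e^{-(W+A)a-(W+B)b}.
$$
For $\beta>0$, take $\nu=\beta-1+2k$, multiply by $h_k(\beta)$ and sum over $k$. Absolute convergence allows us to sum under the integral. By \eqref{neumann}, the right side becomes
$$
(W\sqrt{ab})^\beta\,\frac{e^{-W(a+b)}}{\sqrt{ab}}\;c^\beta e^{-aA-bB}.
$$
Comparison with \eqref{PY} gives the claim, with
$$
\Psi=\sqrt{ab}\,e^{W(a+b)}\prod_{j}w_je^{-w_j(v_{j-1}+v_j)}I_0(\xi_j).
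$$
As $\beta\downarrow0$, the laws converge weakly by \eqref{PY}, and the densities converge locally uniformly on $(0,\infty)^{p-1}$ by (i). This gives the case $\beta=0$.

(iii) Uniform continuity of $v$ gives $\rho'\to\rho$, and $\min_j\xi_j\to\infty$. By \eqref{asym}, $P(\nu)\to e^{-\nu^2\rho/2}$ locally uniformly in $\nu\in\mathbb C$. The bound \eqref{dom} lets us pass to the limit in the series. For $\beta=0$, apply the maximum principle on $|\beta|\le1/2$ to the sum of the first two terms.

(iv) Nonnegativity follows from (ii) and (iii). For $\beta\ge1$ and $k\ge1$, the ratio of the $k$-th term of \eqref{theta} to the term $k=0$ has modulus at most
$$
\big((\beta+2k)\,e^{-2(\beta-1+k)\rho}\big)^k/k! .
$$
The sum of these bounds over $k\ge1$ tends to $0$ as $\beta\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{metric}}

We first note that $d_i(n)-\frac12\sum_{e\ni i}n_e$ does not depend on $n$. So, for $\lambda>0$ on $K$ and up to a factor independent of $n$,
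\begin{equation}\label{cancel}
W^nH^n(\lambda)\prod_{e=\{x,y\}}\big(W_e\sqrt{\lambda_x\lambda_y}\big)^{-n_e}\ \propto\ \frac{M(n)}{\prod_{i}\Gamma(d_i(n))}.
\end{equation}

(i) By Lemma \ref{latent}, we only need the law of $n$ given the field, which we compute by Bayes' formula.

Consider an edge with end values $a,b>0$, and let $R=\sum_{j\ge0}\B^{\alpha+j}_{a,b}/j!$. Along dyadic subdivisions, the finite-dimensional densities of $\B^{\alpha+n_e}_{a,b}$ with respect to $R$ converge $R$-almost everywhere to the full density, by martingale convergence. On positive functions $v$, Lemma \ref{edge} identifies the limit as
$$
\frac{d\B^{\alpha+n_e}_{a,b}}{dR}(v)=\frac{(W\sqrt{ab})^{-n_e}\,\theta_{\alpha+n_e}(\rho)}{\sum_{j}(W\sqrt{ab})^{-j}\,\theta_{\alpha+j}(\rho)/j!}.
$$
Here part (i) of that lemma dominates the denominator, and part (iv) makes it positive. On functions with a zero the density is $\ind_{\{n_e=0\}}$, because $\B^\beta_{a,b}$ does not charge them when $\beta\ge1$.

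A vertex $i$ with $\Lambda_i=0$ occurs only when $\alpha=0$, and then $i\notin\{z,x_0\}$. Its factor $\gamma_{d_i(n)}(0)$ in $H^n$ is the indicator that $n_e=0$ for all $e\ni i$. This agrees with our convention for $\rho_e=\infty$, and the fields on these edges give no further information on $n$.

Multiply these likelihoods by the prior weights $W^nH^n(\lambda)$, and cancel the powers of $\lambda$ as in \eqref{cancel}. The conditional law of $n$ is proportional to $w(n)$, as claimed.

\smallskip
(ii) Take $u=\lambda_{x_0}$. We compute the law of $\omega_K$ given $\Lambda|_{K_j}$ in two ways. By Theorem \ref{finite}, it is the trace on $K$ of the process $\cZ$ on $K_j$. By Lemma \ref{latent}, Lemma \ref{edge}(ii) and \eqref{cancel}, on positive profiles it is also the mixture of the laws $\P_\lambda^n$ with weights proportional to
\begin{equation}\label{wj}
M(n)\,\frac{\prod_e\Theta^e_{\alpha+n_e}}{\prod_i\Gamma(d_i(n))}.
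\end{equation}
Here $\Theta^e$ refers to the subdivision $K_j\cap e$ of the edge $e$.

By Lemma \ref{edge}(i), \eqref{cancel} and the last claim of Lemma \ref{mix}, the weights \eqref{wj} are dominated by a summable sequence. The bound is uniform in $j$, and uniform over profiles bounded away from $0$ and $\infty$. By Lemma \ref{edge}(iii), for our profile $\lambda$ they converge to $w(n)$ in $\ell^1$.

We also have $\sum_nw(n)>0$. Indeed, take a path $\eta$ that crosses every edge many times. Then $M(n(\eta))\ge D(0)=1$, and $w(n(\eta))>0$ by Lemma \ref{edge}(iv). So for large $j$ the weights \eqref{wj} have a positive sum near $\lambda|_{K_j}$, and the mixtures at $\lambda|_{K_j}$ converge to $\P^*_\lambda$ in total variation.

It remains to see that the two descriptions agree at the particular profile $\lambda|_{K_j}$. They agree at Lebesgue-almost every positive profile with value $u$ at $x_0$, since $\Lambda|_{K_j}$ has a positive density there. Both are weakly continuous near $\lambda|_{K_j}$. For the mixture, this follows from the domination above. For $\cZ$, it follows from Lemma \ref{mix} on $K_j$, because $\P^n_\lambda$ depends on $\lambda$ only by a rescaling of the holding times. Hence they agree at $\lambda|_{K_j}$.\qed

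\end{document}
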